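# A short proof of the Honda–Tian–Yuan isomorphism between Heegaard Floer and Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda, Tian and Yuan proved that the wrapped higher-dimensional Heegaard Floer algebra of $\kappa$ cotangent fibers of a closed oriented surface of positive genus is the Hecke algebra of the surface. We give a proof that needs no Morse theory on loop spaces, no theorem of Abbondandolo–Schwarz or Abouzaid, no gluing analysis at a node, and no flatness theorem for the Hecke algebra.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus at least $1$, and let $\mathbf q=\{q_1,\dots,q_\kappa\}\subset\Sigma$.

**Theorem** ([HTY, Theorem 1.4]). *The evaluation map*
$$\mathcal F\colon HW(\sqcup_i T^*_{q_i}\Sigma)_c\longrightarrow \mathrm H_\kappa(\Sigma)\otimes_{\mathbb Z[\hbar]}\mathbb Z[[\hbar]]$$
*is an isomorphism of algebras.*

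Coefficients are integral and include the parameter $c$. Both sides are understood to be $\hbar$-adically complete, as in [HTY], where images and preimages under $\mathcal F$ are infinite series.

**Earlier proofs.** The simplest proof I know of is the original one. It rests on three substantial inputs:

- the Ekholm–Shende gluing theorem at a boundary node [ES1];
- the comparison of wrapped Floer homology with the based loop space, due to Abbondandolo–Schwarz [AS] and Abouzaid [Ab];
- the absence of $\hbar$-torsion in $\mathrm H_\kappa(\Sigma)$.

The last is used in [HTY] without proof. For the torus it follows from Cherednik's PBW theorem and [MoS]. General flatness results of this kind are due to Etingof [Et]. Honda, Krutowski, Tian and Yuan later generalized the theorem to other manifolds [HKTY1] and to orbifolds [HKTY2], by extending the loop space machinery.

**What is new.** Each of the three inputs is replaced by a short direct argument.

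| Step | In [HTY] | Here |
|---|---|---|
| Skein relation | Gluing analysis at a node | A square root and the implicit function theorem (Lemma 1) |
| The case $\hbar=0$ | Loop space Morse theory, [AS], [Ab] | Shrinking a triangle to a point (Lemma 4) |
| Injectivity | Flatness of the Hecke algebra | A four-term cancellation (Lemma 5) |

We also wrap by the unperturbed geodesic flow. Its symmetries remove the moving boundary conditions of [HTY].

From [HTY] we keep the plan of studying a quadrilateral and then reducing modulo $\hbar$, but we use none of its lemmas. The idea that wall-crossing is the skein relation is due to [ES1]. The square root in Lemma 1 is the standard chart on the Hilbert scheme of two points; compare [MaS]. Lemma 5 uses the order-by-order integration of Vassiliev theory, as in Kalfagianni–Lin [KL].

Section 2 gives the definitions and the foundational facts behind them. As usual, the definitions involve auxiliary choices. We make convenient ones and comment on others in Section 6. The proof occupies Sections 3–5.

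## 2. Definitions and foundations

### 2.1 The Hecke algebra

Put $R=\mathbb Z[c^{\pm1}]$, and give $\Sigma$ a metric of curvature $K\le0$. A *multipath* is a tuple of smooth paths $\gamma_i\colon[0,1]\to\Sigma$ from $q_i$ to $q_{\sigma(i)}$, for some permutation $\sigma$. Lifting to $\widetilde\Sigma\cong\mathbb R^2$ shows that each homotopy class of multipaths is a contractible space. It contains exactly one tuple of geodesics, called its *type*. Let $W$ be the set of types.

Fix a point $\star$ lying on none of these geodesics. If $\gamma$ has type $y$ and misses $\star$, let $w(\gamma)$ be the intersection number with $\star$ of a homotopy from $y$ to $\gamma$, oriented to have boundary $\gamma-y$.

A *collision* is a coincidence $\gamma_i(t)=\gamma_j(t)$ with $i\ne j$. A *braid* is a multipath that misses $\star$ and has no collision. A collision is *simple* if just two strands meet, with different velocities, away from $\star$. It then has three resolutions. In $\gamma_+$ the strands pass each other counterclockwise, in $\gamma_-$ they pass clockwise, and in $\gamma_0$ they exchange tails without twisting.

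The algebra $\mathrm H_\kappa(\Sigma)$ is spanned over $R[\hbar]$ by braids $[\gamma]$, with concatenation as product, subject to:

- **(H)** $c^{-2w(\gamma)}[\gamma]$ is unchanged by collision-free homotopies;
- **(S)** $[\gamma_+]-[\gamma_-]=\hbar[\gamma_0]$.

Write $H$ for its $\hbar$-adic completion.

### 2.2 The Floer algebra and the map $\mathcal F$

Let $X=T^*\Sigma$, $\lambda=p\,dq$ and $\omega=d\lambda$. Let $Z$ be the zero section, $\phi^t$ the geodesic flow, and
$$L^t=\phi^t(\sqcup_iT^*_{q_i}\Sigma).$$
Then $L^t\cap Z=\mathbf q$. For $t>s$, the $\kappa$-tuples in $L^t\cap L^s$ that use every component once correspond to the elements of $W$.

The flow and the fiberwise dilations generate a connected group $G$. It rescales $\omega$, fixes $Z$ pointwise, and permutes the $L^t$ by increasing affine changes of $t$. With $\phi=\phi^1$ and $\psi(q,p)=(q,p/2)$,
$$\phi(L^1,L^0,Z)=(L^2,L^1,Z),\qquad \psi(L^1,L^0,Z)=(L^2,L^0,Z).\tag{1}$$

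A *polygon* $P$ is a disk with boundary punctures, called corners, whose sides are labelled counterclockwise by a subsequence of $(L^2,L^1,L^0,Z)$. A *datum* is a conformal structure on $P$ and a family $(J_z)_{z\in P}$ of $\omega$-compatible almost complex structures, translation invariant on the strip-like ends. We require the following.

1. For large integers $k$, each $J_z$ preserves the contact planes of $\{|p|=2^k\}$, as cylindrical structures do.
2. At a corner between $L^1$ and $L^0$ we use one fixed generic strip datum. Between $L^2$ and $L^1$, or $L^2$ and $L^0$, we use its image under $\phi$ or $\psi$, respectively.
3. Near $(Z\text{-side})\times Z$, the structure $J_z$ is independent of $z$ and is a $G$-translate of a fixed $J_0$. Here $J_0$ makes $(X,Z)$ locally biholomorphic to $(\mathbb C^2,\mathbb R^2)$.

To obtain $J_0$, complexify $\Sigma$ and apply Weinstein's neighborhood theorem. Any two data on $P$ are joined by a path of data.

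A *curve* is a map $u=(\pi,v)\colon F\to P\times X$, where $\pi$ is a holomorphic $\kappa$-fold branched cover and $dv\circ j=J_\pi\circ dv$. The arcs over each side map to its label, using each component of each $L^t$ once. At the corners, $v$ converges to prescribed elements of $W$, or to $\mathbf q$. The number of branch points is $b(u)=\kappa-\chi(F)$. If $P$ has a $Z$-side, reading $v$ clockwise along it gives a multipath $\gamma(u)$.

Cone off each boundary arc lying in a plane $\phi^t(T^*_{q_i}\Sigma)$ to the origin of that plane. Add these cones to $v$ and project to $\Sigma$. The result is a 2-chain bounded by the geodesics at the corners and, if there is a $Z$-side, by $-\gamma(u)$. Its multiplicity at $\star$ is the number $\langle u\rangle$ of [HTY, §5].

The Floer algebra is $A=(\bigoplus_{y\in W}Ry)[[\hbar]]$, with zero differential and product
$$y\,y'=\sum_u\pm\, c^{2\langle u\rangle}\hbar^{b(u)}\,y''.$$
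The sum is over curves on the triangle $(L^2,L^1,L^0)$ with corners $y,y',y''$. For a polygon with a $Z$-side and given elements of $W$ at its other corners, put
$$N=\sum_u\pm\,\mathrm{wt}(u)\in H,\qquad \mathrm{wt}(u)=c^{2\langle u\rangle}\hbar^{b(u)}[\gamma(u)].$$
By definition, $\mathcal F(y)$ is $N(y)$ for the triangle $(L^1,L^0,Z)$.

Along a family of curves, $\langle u\rangle+w(\gamma(u))$ is constant. So by (H), the weight is constant along any family without collisions.

### 2.3 Index and signs

Signs are not written out in [HTY], and in skein-valued counts they need care [Pa]. Here there is a natural rule.

Split $TX=E\oplus E$ by the Levi-Civita connection, where $E$ is the pullback of $T\Sigma$. Since $K\le0$, a nonzero Jacobi field $Y$ with $Y(0)=0$ has $\langle Y,Y'\rangle\ne0$ at all other times. Hence $d\phi^t$ carries vertical planes to graphs $\delta q=B_t\,\delta p$, with $B_t$ symmetric and $B_t-B_s$ invertible for $t>s$. This difference equals $t-s$ along $Z$, so it is positive everywhere. Thus all corners are transverse, and they stay transverse when $B_t$ is deformed linearly to the scalar $t$.

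This deforms the linearized operator $D_v$, with $\pi$ fixed, to a Cauchy–Riemann operator on $v^*E\otimes_{\mathbb R}\mathbb C$ with boundary conditions $v^*E\otimes\ell$. Here $\ell=\mathbb R(1+it)$ on $L^t$ and $\ell=i\mathbb R$ on $Z$. The deformation is canonical up to homotopy. The lines $\ell$ make one clockwise half-turn around $\partial P$, so Riemann–Roch gives
$$\operatorname{ind}D_v=2(\chi(F)-\kappa)=-2b.$$
The covers $\pi$ form a complex manifold of complex dimension $b$, so every curve has index $0$.

The deformed operator can be taken to commute with rotation of $E$ by $90^\circ$. This makes its kernel and cokernel complex vector spaces. Their complex orientations, together with that of the space of covers, define our signs. Linear gluing commutes with the rotation, so these signs are coherent.

If $v$ is constant on a component of $F$, that component has degree one, because the components of $L^t$ are disjoint. On it, $D_v$ has index $0$ and is injective by Stokes' theorem, throughout the deformation. So *constant components are regular and have sign $+1$.*

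### 2.4 Foundations

We use the following general facts, on which the definitions of $A$ and $\mathcal F$ already rest. See [MS], [Se], [CHT].

**Transversality.** For a generic datum, or a generic path of data, the curves with given corners and given $b$ form an oriented manifold $\mathcal M_b$ of dimension $0$, or $1$, respectively. Their values and first derivatives are in general position. The usual argument applies because sheets ending on different components of $L^t$ cannot coincide.

In the 6-manifold $P\times X$, general position means that every curve is embedded, with one exception: at isolated points of a 1-dimensional $\mathcal M_b$, the multipath $\gamma(u)$ passes transversally through one simple collision.

There are no nontrivial curves over strips. Between $L^t$ and $L^s$ they would have index $0$ and a free translation action. Between $L^t$ and $Z$ they would have zero area.

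**Compactness.** We have $\lambda|_Z=0$ and $\lambda|_{L^t}=d(t|p|^2/2)$. So the corners determine the area, given inputs have finitely many possible outputs, and there are no nonconstant bubbles. Since these primitives depend only on $|p|$, the integrated maximum principle [AbS, Lemma 7.2] confines the curves to a compact subset of $X$.

By Gromov compactness, a sequence in $\mathcal M_b$ has a subsequence that converges uniformly, as $\kappa$-valued maps $P\to X$, to a curve $u\in\mathcal M_{b'}$ with $b'\le b$. *The convergence is smooth near every point where $u$ is an embedding.* At unramified points this is elliptic regularity. At ramification points, which are interior, it is the local no-ghost theorem: in a limit of curves without constant components, no constant component is attached at an embedded point ([DW, §1.1], [ES2, Theorem 1.1]).

**Gluing at a corner.** Join two polygons with generic data along a matching corner, and fix the inputs and a bound on $b$. For a long enough neck, the curves on the glued polygon are regular and correspond bijectively to pairs of curves that agree at that corner. Signs multiply, while $b$ and $\langle u\rangle$ add.

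## 3. The skein relation from a square root

**Lemma 1.** *In a generic path of data, let $u_0\in\mathcal M_b$ have a collision, and put $\gamma=\gamma(u_0)$. Fix $k>b$. The curves with at most $k$ branch points that are sufficiently close to $u_0$ form two arcs:*

- *the arc of $\mathcal M_b$ through $u_0$;*
- *an arc $u_\tau\in\mathcal M_{b+1}$, for small $\tau>0$, which tends to $u_0$ as $\tau\to0$ and has braid $\gamma_0$.*

*The second arc is oriented away from $u_0$ exactly when the first runs from $\gamma_+$ to $\gamma_-$.*

*Proof.* Choose a small upper half-disk $B\subset P$ with coordinate $z$, centered at the collision. Choose a holomorphic chart $(\mathbb C^2,\mathbb R^2)$ for $(X,Z)$ at the collision point, with $\mathbb R^2$ oriented as $\Sigma$, depending smoothly on the path parameter.

Over $B$, two sheets of any nearby curve lie in this chart. Write them as $m\pm\xi$, where $m$ is holomorphic in $z$ and $\xi=(\xi_1,\xi_2)$ is defined up to sign. Both are real on the real axis. For $u_0$ we have $\xi=z\eta_0$ with $\eta_0(0)\neq0$. After rotating the chart and shrinking $B$, the first coordinate of $\eta_0$ has no zero.

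*Normal form.* For a nearby curve, $\xi_1^2$ is single-valued, holomorphic, and nonnegative on the real axis. By Schwarz reflection and Rouché's theorem, it has exactly two zeros near $0$. They must be $x\pm i\sqrt\tau$ with $x\in\mathbb R$ and $\tau\ge0$. The sheets are exchanged precisely around the zeros of odd order.

Away from the collision, convergence to $u_0$ is smooth. So if $\tau=0$, there is no new branch point and the curve lies on the arc of $\mathcal M_b$. If $\tau>0$, there is exactly one new branch point, $x+i\sqrt\tau$. Since $\xi$ is odd under the exchange of sheets, we then have
$$v=m(z)\pm\eta(z)\sqrt{(z-x)^2+\tau},\tag{2}$$
with $\eta$ holomorphic, real on the real axis, and close to $\eta_0$. Along the real axis the root does not vanish, so the difference of the two strands always points roughly along $\eta_0$. The braid is therefore $\gamma_0$.

*Existence and uniqueness.* Let $B'\subset B$ be a smaller concentric half-disk. For given $\tau$, take as unknowns:

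- the path parameter, and a cover with $b$ branch points near that of $u_0$;
- the map $v$ off the two sheets over $B'$;
- the maps $m,\eta\colon B\to\mathbb C^2$, and $x\in\mathbb R$.

Impose the Cauchy–Riemann equations, the boundary conditions, and (2) on $B\setminus B'$. On that region the root is single-valued, nonzero, and smooth in $(x,\tau)$ for small $\tau$ *of either sign*. So this is a Fredholm problem on a fixed surface, depending smoothly on $\tau$.

At $\tau=0$, equation (2) reads $\xi=(z-x)\eta$. For holomorphic $\xi$ this says exactly that $\xi(x)=0$. Thus the problem and its linearization reduce to finding a curve of $\mathcal M_b$ with a collision at $x$. If $s$ is an oriented coordinate on $\mathcal M_b$ centered at $u_0$, this is the equation
$$\xi(s,x)=0\in\mathbb R^2.\tag{3}$$
Its solution $(0,0)$ is nondegenerate by transversality. The implicit function theorem now gives a unique nearby solution for each small $\tau$. For $\tau>0$ it is the required curve $u_\tau$.

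*Sign.* The pair $(x,\tau)$ is a positively oriented coordinate system for the new branch point. The substitution (2) commutes with rotation of $\mathbb R^2$, so the orientation rule of §2.3 extends continuously to $\tau=0$. There it is given by the coordinates $(s,x,\tau)$ and the standard orientation of the target of (3). Hence $\tau$ increases along the oriented arc exactly when $\det(\partial_s\xi,\partial_x\xi)>0$.

In that case $\xi$ is modelled on $(s,x)\mapsto(s,x)$. Braid time is $-x$, so $\xi$ passes the origin counterclockwise for $s<0$ and clockwise for $s>0$. That is, $\mathcal M_b$ runs from $\gamma_+$ to $\gamma_-$. ∎

**Proposition 2.** *The count $N$ does not depend on the generic datum.*

*Proof.* Join two data by a generic path, and work modulo $\hbar^{k+1}$. By compactness and Lemma 1, the union of the $\mathcal M_b$ with $b\le k$ is a compact oriented graph. Its univalent vertices are the curves at the two ends of the path, and its other vertices are the curves with a collision.

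The weight is constant along each edge. At a collision, Lemma 1 and the relation $[\gamma_+]=[\gamma_-]+\hbar[\gamma_0]$ show that the incoming weight equals the outgoing weight. (When $b=k$ the third edge is absent, but its weight is zero modulo $\hbar^{k+1}$.) So the signed total weights at the two ends agree. ∎

**Corollary 3.** $\mathcal F(y\,y')=\mathcal F(y)\mathcal F(y')$.

*Proof.* By (1), $\phi$ and $\psi$ carry the curves defining $\mathcal F$ to curves on the triangles $(L^2,L^1,Z)$ and $(L^2,L^0,Z)$. They preserve $b$ and $\gamma(u)$. They preserve signs and $\langle u\rangle$ by continuity, since $G$ is connected. By Proposition 2, both triangles therefore compute $\mathcal F$, for any generic data.

Now compute $N(y,y')$ for the quadrilateral $(L^2,L^1,L^0,Z)$ in two ways, modulo any power of $\hbar$. Gluing $(L^2,L^1,L^0)$ to $(L^2,L^0,Z)$ gives $\mathcal F(y\,y')$. Gluing $(L^2,L^1,Z)$ to $(L^1,L^0,Z)$, with matching data, concatenates the braids and gives $\mathcal F(y)\mathcal F(y')$. The two answers agree by Proposition 2. ∎

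## 4. The leading term

**Lemma 4.** *If $\gamma$ is any braid of type $y$, then $\mathcal F(y)\equiv c^{-2w(\gamma)}[\gamma]\pmod\hbar$.*

*Proof.* Two braids of type $y$ are joined by a homotopy with finitely many simple collisions. So by (H) and (S), the right side modulo $\hbar$ depends only on $y$.

A curve $u$ with $b=0$ is a $\kappa$-tuple of ordinary holomorphic triangles. Its coned projection is a homotopy between $y$ and $\gamma(u)$. Hence $\gamma(u)$ has type $y$ and $\langle u\rangle=-w(\gamma(u))$. It remains to show that the signed count of each of the $\kappa$ triangles is $1$.

Such a triangle has sides on $\phi(T_a^*\Sigma)$, $T^*_{a'}\Sigma$ and $Z$, and its input is a geodesic from $a$ to $a'$. Slide $a'$ back to $a$ along this geodesic. At every stage, any lifts of the three Lagrangians to $T^*\widetilde\Sigma$ meet pairwise in one transverse point. So every strip has zero area, nothing breaks, and the signed count is constant.

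At the end all three corners equal $(a,0)$, so the area is zero. The only triangle is the constant one, and it counts $+1$ by §2.3. ∎

## 5. An inverse, and the proof of the theorem

**Lemma 5.** *There is an $R[[\hbar]]$-linear map $f\colon H\to A$ such that $f[\gamma]\equiv c^{2w(\gamma)}y\pmod\hbar$ for every braid $\gamma$ of type $y$.*

*Proof.* We construct functions $f_k$ from braids to $\bigoplus_yRy$ that satisfy (H) and
$$f_k(\gamma_+)-f_k(\gamma_-)=f_{k-1}(\gamma_0).\tag{4}$$
Then $f=\sum_k\hbar^kf_k$ respects (H) and (S), and it extends to the completion.

Start with $f_{-1}=0$ and $f_0(\gamma)=c^{2w(\gamma)}y$, and suppose that $f_k$ is given. The multipaths with exactly one collision, which is simple, form *walls* in the space of multipaths. Coorient them from $\gamma_-$ to $\gamma_+$. Label a point $\gamma$ of a wall, where $\gamma$ misses $\star$, by
$$c^{-2w(\gamma)}f_k(\gamma_0).$$
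As $\gamma$ moves in the wall, $\gamma_0$ moves without collisions and crosses $\star$ exactly as $\gamma$ does. So by (H), the label is constant on each connected wall.

We claim that the signed sum of the labels met by a generic loop is zero. Homotopy classes of multipaths are contractible, so the loop bounds a generic disk. A collision has codimension $1$. A collision with equal velocities, a triple collision, and a collision at $\star$ each have codimension $3$. Hence the walls meet the disk in finitely many curves. These end only on its boundary, and they cross transversally at multipaths with two simple collisions.

It therefore suffices to check the claim for a small loop around one such multipath $\gamma$. Up to sign and the common factor $c^{-2w(\gamma)}$, the sum there is
$$\big(f_k(\gamma_{+0})-f_k(\gamma_{-0})\big)-\big(f_k(\gamma_{0+})-f_k(\gamma_{0-})\big)=f_{k-1}(\gamma_{00})-f_{k-1}(\gamma_{00})=0.$$

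Now fix one braid of each type. Define $c^{-2w(\gamma)}f_{k+1}(\gamma)$ to be the signed sum of the labels along a generic path from the fixed braid to $\gamma$. By the claim, this is independent of the path. It satisfies (H) and (4) by construction. ∎

**Proof of the Theorem.** By Corollary 3, $\mathcal F$ is multiplicative.

By Lemmas 4 and 5, $f\circ\mathcal F$ is the identity of $A$ modulo $\hbar$. It is therefore invertible by a geometric series, so $\mathcal F$ is injective.

Braids span $H/\hbar H$, so Lemma 4 gives $H=\mathcal F(A)+\hbar H$. Iterating this and using completeness shows that $\mathcal F$ is surjective. ∎

In particular, $H$ has no $\hbar$-torsion, and any choice of one braid of each type is a topological basis.

## 6. Remarks on the auxiliary choices

These remarks compare our choices with those of [HTY]. They are not used above.

**The potential.** In [HTY] a small potential $V$ is added to $|p|^2/2$ to make the chords nondegenerate. By §2.3 they already are, so $V=0$ is an admissible choice. With a small $V\neq0$, the two glued quadrilaterals in Corollary 3 also differ by small exact isotopies of their boundary conditions, which one includes in the path of Proposition 2. In Lemma 4 one then slides $a'$ to the point where $\phi(T^*_a\Sigma)$ meets $Z$.

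**The structure near $Z$.** Integrability near $Z$ is used only in Lemma 1. A normalization along the Lagrangian is also a standing hypothesis of [ES2], on which the wall-crossing of [ES1] relies. For other structures covered by those papers, their local results can take the place of Lemma 1, as in [HTY]. The rest of our proof is unaffected.

**The signs.** Suppose another orientation rule is coherent at corners and gives (S) at collisions, as the argument of [HTY] requires. Its ratio $\epsilon(u)$ to ours is a homotopy invariant, and it is unchanged when a branch point is pushed out through the $Z$-side. Pushing them all out shows that it equals a constant $\epsilon(y)$ on the curves defining $\mathcal F(y)$. Gluing then gives $\epsilon(u)=\epsilon(y)\epsilon(y')\epsilon(y'')$ on the curves defining the product. So the two rules differ only by the signs of the generators.
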